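# WEAK ORDER OF THE EULER SCHEME WITH DEGENERATE VOLATILITY AND DISCONTINUOUS PAYOFFS

Claude

*Autonomous unpublished manuscript*

We study the full truncation Euler scheme for the Heston model and prove that it has weak order one *for every value of the Feller ratio*. When the correlation is not $\pm1$, we expand the density of the simulated log-price to first order, with an explicit coefficient. Order one therefore holds in total variation, and in particular for digital and vanilla options. We also show that, for a scalar SDE with smooth coefficients, the Euler scheme has order one in every Wasserstein distance of finite order, with no nondegeneracy assumption. Both proofs rest on an idea of Zhang: the variance accumulated along the path can take the place of ellipticity.

**1. Introduction.** Consider Heston's model [13],

$$
(1.1)\qquad
\begin{aligned}
dV_t&=(a-kV_t)\,dt+\omega\sqrt{V_t}\,dW_t, & V_0&=v,\\
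dX_t&=\beta V_t\,dt+\sqrt{V_t}\,(\rho\,dW_t+\bar\rho\,dB_t), & X_0&=0,
\end{aligned}
$$

where $W,B$ are independent Brownian motions and $\bar\rho=\sqrt{1-\rho^2}$. For $\beta=-\frac12$, $e^X$ is a discounted asset price and $V$ is its instantaneous variance. A standard way to simulate (1.1) is the *full truncation* scheme of Lord, Koekkoek and van Dijk [15], with step $h=T/N$:

$$
(1.2)\qquad
\begin{aligned}
\bar V_{n+1}&=\bar V_n+(a-k\bar V_n^+)h+\omega\sqrt{\bar V_n^+}\,\Delta W_n,\\
\bar X_{n+1}&=\bar X_n+\beta\bar V_n^+h+\sqrt{\bar V_n^+}\,(\rho\,\Delta W_n+\bar\rho\,\Delta B_n).
\end{aligned}
$$

We are interested in the resulting bias in option prices.

The Euler scheme is known to have weak order one when the coefficients are smooth and either the payoff is smooth [21] or Hörmander's condition holds [6]. Neither result applies to (1.1). The available rates for Euler-type schemes depend on the *Feller ratio* $\nu\triangleq2a/\omega^2$, which in practice is often far below $1$.

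- For (1.2), Cozma and Reisinger [10] proved strong order $\frac12$ for the variance when $\nu>3$. Mickel and Neuenkirch [17] proved $L^1$-order $\frac12-\varepsilon$ when $\nu>1$. For $\nu<1$, no method based on equidistant Brownian increments has strong order above $\nu$ [12].
- The closest weak result is [16], which follows [7]. It treats the reflected and the absorbed Euler schemes with smooth payoffs, and gives order $1$ for $\nu>1$ and order $\nu-\varepsilon$ for $\nu\le1$.
- For other discretizations, order one or higher is known under a lower bound on $\nu$ [3], or for all $\nu$ and smooth payoffs [1, 8].

Numerical experiments (e.g., [15]) suggest that (1.2) has order close to one even for small $\nu$. To our knowledge this has remained unproved, even for smooth payoffs.

Our aim is to settle this question. For every $\nu>0$, $|\rho|<1$ and $\gamma<\min(\nu,1)$ we show that

$$E\{g(\bar X_T)\}-E\{g(X_T)\}=h\int g(y)q(y)\,dy+O(h^{1+\gamma}),$$

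uniformly over Borel functions with $|g|\le1$, and over those with $|g(y)|\le1+e^y$ if $\beta=-\frac12$. The function $q$ has an explicit Fourier transform. So the Feller ratio does not affect the leading order.

The main idea comes from Zhang's work [22] on BSDEs with a degenerate forward equation. He removes derivatives from a discontinuous payoff by a weight normalized by the accumulated variance $\Lambda=\int\sigma^2dt$. He then shows that $\Lambda$ is rarely small: a path that spends little variance must follow its deterministic characteristic, and the characteristic leads it into the noise. Simulation schemes are not studied in [22]. However, (1.2) is the ordinary Euler scheme for an equation on the whole line whose volatility vanishes on $(-\infty,0]$ and whose characteristics cross that half-line at speed $a$. We apply Zhang's argument to the scheme itself.

The same idea answers a second question. Alfonsi, Jourdain and Kohatsu-Higa [2] bounded the Wasserstein distance between the marginals of a scalar diffusion and of its Euler scheme by $Ch\sqrt{\log(1/h)}$, assuming uniform ellipticity. Without ellipticity, the order can drop to $\frac12$ in dimension two ([11], Example 1.7, following Davie). We show that in dimension one both the ellipticity and the logarithm can be removed, although we require more smoothness than [2].

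We do not treat nonsmooth payoffs when $|\rho|=1$, and we do not claim that the exponent of the remainder is optimal.

Section 2 fixes the notation. Section 3 deals with smooth scalar equations, and Section 4, which is independent of it, deals with the Heston model.

**2. Preliminaries.** Put $t_n\triangleq nh$ and $\underline t\triangleq h\lfloor t/h\rfloor$. An index $j$ or $n$ stands for the time $t_j$ or $t_n$, and $\Delta W_n\triangleq W_{t_{n+1}}-W_{t_n}$. We write $x=x^+-x^-$ and $M_t^*\triangleq\sup_{s\le t}|M_s|$. The following *Standing Assumptions* are used in Sections 3 and 4, respectively.

(A1) The functions $b,\sigma:[0,T]\times\mathbb R\to\mathbb R$ are smooth in $y$. For $\varphi\in\{b,\sigma\}$ and $j\ge0$,
$$|\varphi(t,0)|+|\partial_y^{j+1}\varphi(t,y)|\le K_j,\qquad|\partial_y^j\varphi(t,y)-\partial_y^j\varphi(s,y)|\le K_j(1+|y|)|t-s|.$$

(A2) $a>0$, $\omega>0$, $v\ge0$, $k,\beta\in\mathbb R$ and $|\rho|\le1$.

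Positive constants $C,c$ may change at each occurrence. They depend on $T$, the initial value, the constants in the assumptions and any fixed exponents. They never depend on $N$, which is always assumed large enough.

LEMMA 2.1 ([19], Chapter IV). *If $M$ is a continuous local martingale with $M_0=0$, then $P(M_t^*\ge x,\ \langle M\rangle_t\le y)\le2e^{-x^2/(2y)}$ for $x,y>0$.*

Let $D$ be the Malliavin derivative, $\delta$ the Skorokhod integral and $\|\cdot\|_{j,p}$ the Sobolev norms.

LEMMA 2.2 ([18], Chapter 1). *The operator $\delta$ extends the Itô integral. For $F$ and $u$ with all Sobolev norms finite, and $1<p<\infty$,*
$$E\{F\delta(u)\}=E\langle DF,u\rangle,\qquad\delta(Fu)=F\delta(u)-\langle DF,u\rangle,\qquad\|\delta(u)\|_{j,p}\le C\|u\|_{j+1,p}.$$

Let $\mathcal W_p$ and $d_{TV}$ be the Wasserstein and total variation distances between laws. The next lemma is Theorem 8.3.1 of [4], applied with the velocity $E\{Q_\theta|F_\theta\}$.

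LEMMA 2.3. *Let $p>1$, and let $F_\theta,Q_\theta$, $\theta\in[0,1]$, be continuous curves in $L^p$. If $\frac d{d\theta}E\{f(F_\theta)\}=E\{f'(F_\theta)Q_\theta\}$ for all $f\in C_c^\infty$, then $\mathcal W_p(F_0,F_1)\le\sup_\theta\|Q_\theta\|_p$.*

**3. A "good" case.** Here the volatility is smooth, but it may vanish on any set. Let

$$dY_t=b(t,Y_t)\,dt+\sigma(t,Y_t)\,dW_t,\qquad d\bar Y_t=b(\underline t,\bar Y_{\underline t})\,dt+\sigma(\underline t,\bar Y_{\underline t})\,dW_t,$$

with $Y_0=\bar Y_0=y_0$. Let $\eta$ be the characteristic, that is, $\eta'=b(t,\eta)$ and $\eta_0=y_0$. Define

$$\Lambda\triangleq\int_0^T\sigma^2(t,Y_t)\,dt,\qquad\lambda\triangleq\int_0^T\sigma^2(t,\eta_t)\,dt.$$

THEOREM 3.1. *Assume* (A1). *Then, for all $1\le p<\infty$,*

$$\mathcal W_p(Y_T,\bar Y_T)\le C_ph,\qquad d_{TV}(Y_T,\bar Y_T)\le Ch/\sqrt\lambda,$$

*where the constants do* not *depend on $\lambda$ or on any lower bound for $\sigma$.*

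We first give a scale-invariant form of Lemma 4.3 of [22].

LEMMA 3.2. *If $\lambda>0$, then $P(\Lambda\le u\lambda)\le2e^{-c/u}$ for $0<u\le\frac14$.*

PROOF. Let $M\triangleq\int\sigma(t,Y_t)\,dW_t$. Gronwall's inequality gives $(Y-\eta)_T^*\le CM_T^*$, so $\sqrt\lambda\le\sqrt\Lambda+CM_T^*$. On $\{\Lambda\le u\lambda\}$ we thus have $M_T^*\ge c\sqrt\lambda$ and $\langle M\rangle_T\le u\lambda$. Apply Lemma 2.1. □

PROOF OF THEOREM 3.1. In this proof, $F=O(r)$ means that $\|F\|_{j,p}\le C_{j,p}r$ for all $j,p$. Such bounds multiply. By Lemma 2.2 and Minkowski's inequality, if $u_s=O(r_s)$ with $r$ deterministic, then $\int u_s\,ds$ and $\delta(u)$ are $O(\|r\|_2)$, where $\|r\|_2$ is the norm of $L^2(0,T)$.

We also use the classical estimates of [14] and [6], which need no nondegeneracy. The variables $Y_t,\bar Y_t$, the exponentials $\mathcal E_t^{\pm1}$ below, and their derivatives $D_s$ and $D_{s'}D_s$ are $O(1)$, uniformly in all time arguments. Steps 1 and 3 follow the duality method of [9].

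*Step* 1. Put $\Delta_s\triangleq W_s-W_{\underline s}$. We claim that

$$(3.1)\qquad G_s=O(r_s)\ \text{ and }\ D_{s'}G_s=O(r_s)\text{ for }s'\in(\underline s,s)\quad\Longrightarrow\quad\int_0^TG_s\Delta_s\,ds=O(h\|r\|_2).$$

Indeed, $G_s\Delta_s=\delta(G_s1_{(\underline s,s)})+\int_{\underline s}^sD_{s'}G_s\,ds'$. Integrated in $s$, the first term is the Skorokhod integral of $s'\mapsto\int_{s'}^{\underline{s'}+h}G_s\,ds$. Both terms are therefore $O(h\|r\|_2)$.

Suppose that $dU=(\alpha U+\ell)\,dt+(\alpha'U+m)\,dW$ and $U_0=0$. Let $\mathcal E$ be the stochastic exponential of $\int\alpha\,dt+\int\alpha'dW$. Then

$$(3.2)\qquad U_t=\mathcal E_t\int_0^t\mathcal E_s^{-1}\big[(\ell_s-\alpha_s'm_s)\,ds+m_s\,dW_s\big].$$

We use this twice, with $\alpha,\alpha'$ averages of $b_y,\sigma_y$ over a segment. For $U=Y-\eta$ we have $\ell=0$ and $m_s=\sigma(s,\eta_s)$, so $Y_t-\eta_t=O(\sqrt\lambda)$.

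For $U=e\triangleq Y-\bar Y$ we have $m_s=\sigma(s,\bar Y_s)-\sigma(\underline s,\bar Y_{\underline s})$, and $\ell_s$ is the same expression with $b$. Both are $O(\sqrt h)$, so $e_t=O(\sqrt h)$. Taylor's formula then gives

$$m_s=(\sigma_y\sigma)(\underline s,Y_{\underline s})\Delta_s+O(h),\qquad\ell_s=(b_y\sigma)(\underline s,Y_{\underline s})\Delta_s+O(h).$$

Replacing $\mathcal E_s^{-1}$ and $\alpha_s'$ in (3.2) by their values at $\underline s$ costs $O(h)$. By (3.1), the $ds$-integral is then $O(h)$. Hence

$$(3.3)\qquad e_T=\mathcal E_T\int_0^T\pi_s\Delta_s\,dW_s+O(h),\qquad\pi_s\triangleq\mathcal E_{\underline s}^{-1}(\sigma_y\sigma)(\underline s,Y_{\underline s}).$$

Note that $\pi_s=O(r_s)$ with $r_s\triangleq|\sigma(s,\eta_s)|+\sqrt\lambda+h$. In particular, $e_T=O(\sqrt{h\lambda}+h)$. This proves the theorem when $\lambda\le h^2$. From now on $\kappa\triangleq h/\sqrt\lambda\le1$, so that $\|r\|_2\le C\sqrt\lambda$.

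*Step* 2. Let $G$ be a standard normal variable independent of $W$, regarded as one more coordinate of the Wiener space. Define

$$F_\theta\triangleq\bar Y_T+\theta e_T+hG,\qquad\Gamma_\theta\triangleq\|DF_\theta\|^2\ge h^2.$$

Then $F_\theta-\eta_T=O(\sqrt\lambda)$. If $J$ is the derivative of the flow, then $\|DY_T\|^2\ge\Lambda\inf_s(J_T/J_s)^2$. So $\lambda/\|DY_T\|^2$ has bounded moments of all orders, by Lemma 3.2.

On $\{\|De_T\|\le\frac12\|DY_T\|\}$ we have $\Gamma_\theta\ge\frac14\|DY_T\|^2$. By Markov's inequality, the complement has probability at most $C_i(\sqrt h+\kappa)^i\le C_i\kappa^{i/2}$ for every $i$, and there $\lambda/\Gamma_\theta\le\kappa^{-2}$. Thus $\lambda/\Gamma_\theta$ has bounded moments of all orders, and the chain rule gives $1/\Gamma_\theta=O(1/\lambda)$. For $A=O(r')$ and $f\in C_b^\infty$ we obtain

$$(3.4)\qquad E\{f'(F_\theta)A\}=E\{f(F_\theta)H(A)\},\qquad H(A)\triangleq\delta(A\,DF_\theta/\Gamma_\theta)=O(r'/\sqrt\lambda).$$

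*Step* 3. By duality,

$$E\Big\{f'(F_\theta)\mathcal E_T\int_0^T\pi_s\Delta_s\,dW_s\Big\}=E\{f'(F_\theta)A_1+f''(F_\theta)A_2\},$$

where $A_1\triangleq\int_0^TD_s\mathcal E_T\,\pi_s\Delta_s\,ds$ and $A_2\triangleq\int_0^T\mathcal E_TD_sF_\theta\,\pi_s\Delta_s\,ds$. Since $D_{s'}\pi_s=0$ for $s'>\underline s$, (3.1) shows that both are $O(h\sqrt\lambda)$. The factor $\sqrt\lambda$ exactly pays for the weight in (3.4). By (3.3), there is therefore $Q_\theta=O(h)$ such that

$$\frac d{d\theta}E\{f(F_\theta)\}=E\{f'(F_\theta)Q_\theta\}=E\{f(F_\theta)H(Q_\theta)\}.$$

Hence $\mathcal W_p(F_0,F_1)\le C_ph$ by Lemma 2.3, and $d_{TV}(F_0,F_1)\le C\kappa$.

It remains to remove $hG$. In $\mathcal W_p$ this costs $C_ph$. For total variation, let $F$ be $\bar Y_T$ or $Y_T$, and let $\Gamma\triangleq\|DF\|^2+h^2$, which is $\Gamma_0$ or $\Gamma_1$. For $y\in\mathbb R$,

$$E\{(1-h^2/\Gamma)f'(F+y)\}=E\{f(F+y)\,\delta(DF/\Gamma)\}.$$

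Integrating in $y$ gives $|E\{f(F+y)-f(F)\}|\le C\|f\|_\infty(|y|/\sqrt\lambda+\kappa^2)$. Take $y=hG$ and average. □

REMARK 3.3. Both bounds are attained for $b(t,y)=y$, $\sigma\equiv\varepsilon\le1$ and $y_0=1$. The two laws are then Gaussian, with standard deviations of order $\varepsilon$ and means at distance of order $h$. For a fixed equation satisfying a nondegeneracy condition, order one in total variation was already known [5, 6].

**4. The Heston model.** We interpolate (1.2) by

$$
(4.1)\qquad
\begin{gathered}
\bar\Lambda_t\triangleq\int_0^t\bar V_{\underline s}^+\,ds,\qquad M_t\triangleq\int_0^t\sqrt{\bar V_{\underline s}^+}\,dW_s,\qquad\bar V_t=v+at-k\bar\Lambda_t+\omega M_t,\\
\bar X_t=\beta\bar\Lambda_t+\rho M_t+\bar\rho\int_0^t\sqrt{\bar V_{\underline s}^+}\,dB_s.
\end{gathered}
$$

With $s$ in place of $\underline s$, these are the equations (1.1).

4.1. *Main results.* For $z=\mu+i\xi$ and $w=i\zeta$, with $\mu,\xi,\zeta$ real, let

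$$R(u)\triangleq\tfrac12\omega^2u^2+(\rho\omega z-k)u+\tfrac12z^2+\beta z.$$

Let $\psi$ solve Heston's Riccati equation $\psi'=R(\psi)$, $\psi(0)=w$, and put $\phi(t)\triangleq a\int_0^t\psi\,ds$. Define

$$\psi_1(t)\triangleq-\tfrac12\psi'(t)\int_0^tR'(\psi(s))\,ds,\qquad\phi_1(t)\triangleq a\int_0^t\psi_1(s)\,ds-\tfrac a2(\psi(t)-w),$$

$$\hat q(z,w)\triangleq e^{\phi(T)+v\psi(T)}\,[\phi_1(T)+v\psi_1(T)].$$

THEOREM 4.1. *Assume* (A2), *and let $0<\gamma<\min(\nu,1)$.*

(i) *For every Schwartz function $f$ on $\mathbb R^2$ there are constants $c_f,C_f$ such that*
$$|E\{f(\bar X_T,\bar V_T)\}-E\{f(X_T,V_T)\}-c_fh|\le C_fh^{1+\gamma}.$$

(ii) *If $|\rho|<1$, then $X_T$ and $\bar X_T$ have continuous densities $p$ and $\bar p$, and*
$$|\bar p(y)-p(y)-hq(y)|\le Ch^{1+\gamma}e^{-c|y|},\qquad|q(y)|\le Ce^{-c|y|},$$
*where $q(y)\triangleq\frac1{2\pi}\int e^{-i\xi y}\hat q(i\xi,0)\,d\xi$. In particular, $d_{TV}(X_T,\bar X_T)\le Ch$.*

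(iii) *If $|\rho|<1$ and $\beta=-\frac12$, then for every Borel function with $|g(y)|\le1+e^y$ we have $\int|gq|\,dy\le C$ and*
$$\Big|E\{g(\bar X_T)\}-E\{g(X_T)\}-h\int gq\,dy\Big|\le Ch^{1+\gamma}.$$

REMARK 4.2. Differentiating $\hat q(z,0)$ at $z=0$ gives $\int yq(y)\,dy=\frac12\beta Te^{-kT}(kv-a)$. So the order in total variation is *exactly* one whenever $\beta\ne0$ and $kv\ne a$. The theorem also shows that Richardson extrapolation raises the order to at least $1+\gamma$.

We prepare the proof with several lemmas.

4.2. *Estimates of the accumulated variance.* The lemmas and the inequality (4.2) in this subsection also hold for (1.1), with the same proofs. They are uniform over initial variances in $[0,v]$.

LEMMA 4.3. *There is $\theta>0$ such that $E\{\exp(\theta(\bar V_T^*+\bar X_T^*))\}\le C$.*

PROOF. By (4.1) and Gronwall's inequality, $\bar V_T^*\le C(1+M_T^*)$. Hence $\langle M\rangle_T=\bar\Lambda_T\le C(1+M_T^*)$. For $y\ge1$, Lemma 2.1 gives

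$$P(y<M_T^*\le2y)\le P(M_T^*>y,\ \langle M\rangle_T\le Cy)\le2e^{-cy}.$$

Summing over dyadic ranges, we find that $M_T^*$, $\bar V_T^*$ and $\bar\Lambda_T$ have exponential tails. The martingale part of $\bar X$ has quadratic variation $\bar\Lambda$. Its maximum therefore exceeds $y$ with probability at most $P(\bar\Lambda_T>y)+2e^{-y/2}$. □

The next lemma is Zhang's argument, with the characteristic $v+at$.

LEMMA 4.4. *For $s\ge0$ and $t\in[T/2,T]$, we have $E\{e^{-s\bar\Lambda_t}\}\le Ce^{-c\sqrt s}$.*

PROOF. Let $u<aT^2/64$ satisfy $|k|u\le aT/16$. Suppose that $\bar\Lambda_{T/2}\le u$ and $\omega M_{T/2}^*\le aT/16$. Then (4.1) gives $\bar V\ge aT/8$ on $[T/4,T/2]$. For $h\le T/8$ this forces $\bar\Lambda_{T/2}\ge aT^2/64$, a contradiction. So, by Lemma 2.1,

$$P(\bar\Lambda_{T/2}\le u)\le P\big(\omega M_{T/2}^*>aT/16,\ \langle M\rangle_{T/2}\le u\big)\le2e^{-c/u}.$$

Thus $E\{e^{-s\bar\Lambda_t}\}\le e^{-su}+2e^{-c/u}$. For large $s$, take $u=s^{-1/2}$. □

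Given $W$, the variable $\bar X_t$ is Gaussian with variance $\bar\rho^2\bar\Lambda_t$, as in [20]. For $|\rho|<1$, a derivative of the payoff can therefore be traded for the weight $(\bar\rho\bar\Lambda_t)^{-1}\int_0^t(\bar V_{\underline s}^+)^{1/2}dB_s$. This is the weight of [22] for the noise $B$. We need only exponential payoffs, for which the conditional law gives the gain directly: if $\Xi$ is a function of $W$ and $e^{\mu\bar X_t}\Xi$ is integrable, then

$$(4.2)\qquad|E\{e^{z\bar X_t}\Xi\}|\le E\big\{e^{\mu\bar X_t}|\Xi|\,e^{-\bar\rho^2\xi^2\bar\Lambda_t/2}\big\}.$$

4.3. *The region without noise.* The scheme enters $(-\infty,0)$ only to a depth of order $h$, and then follows the characteristic out.

LEMMA 4.5. *For all $n\le N$, $E\{\exp(\bar V_n^-/(2\omega^2h))\}\le C$.*

PROOF. Let $|k|h\le\frac12$. If $\bar V_j\ge0$, then

$$\bar V_{j+1}\ge\tfrac12\bar V_j+\omega\sqrt{\bar V_j}\,\Delta W_j\ge-\tfrac12\omega^2(\Delta W_j)^2.$$

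If $\bar V_j<0$, then $\bar V_{j+1}=\bar V_j+ah$. Considering the last $j<n$ with $\bar V_j\ge0$, we get

$$\bar V_n^-\le\max_{j<n}\big[\tfrac12\omega^2(\Delta W_j)^2-(n-1-j)ah\big]^+.$$

Since $E\{e^{(\Delta W_j)^2/(4h)}\}=\sqrt2$, the expectation is at most $1+\sqrt2\sum_{i\ge0}e^{-ai/(2\omega^2)}$. □

The following lemma is needed only for the remainder. Bounds of this kind were obtained by Laplace transform recursions in [7, 10, 17]. We give a proof that covers all of (A2).

LEMMA 4.6. *For $0<\gamma<\nu$ and $1\le n\le N$, we have $P(\bar V_n<0)\le C(n^{-1}\log^2N)^\gamma$.*

PROOF. Choose $A>\omega^2/2$ and $\epsilon>0$ with $a-A\epsilon=A\gamma$. Put

$$s\triangleq(h\log^2N)^{-1},\qquad s_j\triangleq\big(s^{-1}+A(t_n-t_j)\big)^{-1},\quad j\le n,$$

so that $s_{j+1}=s_j(1+Ahs_{j+1})$. A Gaussian integration gives

$$E\{e^{-s_{j+1}\bar V_{j+1}}|\mathcal F_j\}=e^{-s_j\bar V_j}\exp\Big(-hs_{j+1}\big[a-As_j\bar V_j^-+(As_j-k-\tfrac12\omega^2s_{j+1})\bar V_j^+\big]\Big).$$

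We have $s_{j+1}/s_j\le1+A/\log^2N$. So there is $\tau>0$ such that, for large $N$, the coefficient of $\bar V_j^+$ in the bracket is nonnegative whenever $t_n-t_j\le\tau$. Let $j_0\ge0$ be the first such index. Then $t_n-t_{j_0}\ge ct_n$.

Let $G_j\triangleq\{\max_{i\le j}\bar V_i^-\le\epsilon/s\}$. For $j\ge j_0$, the bracket is at least $A\gamma$ on $G_j$, and

$$e^{-A\gamma hs_{j+1}}\le(s_j/s_{j+1})^\gamma.$$

Hence $s_j^\gamma e^{-s_j\bar V_j}1_{G_j}$ is a supermartingale for $j_0\le j\le n$. It follows that

$$P(\{\bar V_n<0\}\cap G_n)\le e^\epsilon(s_{j_0}/s)^\gamma\le C(st_n)^{-\gamma}.$$

Finally, Lemma 4.5 gives $P(G_n^c)\le CNe^{-c\log^2N}\le CN^{-\gamma}$. □

4.4. *Expansion of the transform.* Put $L\triangleq1+|\xi|+|\zeta|$. We first record some standard properties of the Riccati equation.

LEMMA 4.7. *For every small $\varepsilon>0$ there is $\mu_0\in(0,\varepsilon]$ such that the following hold for $|\mu|\le\mu_0$.*

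(i) *The solution $\psi$ exists on $[0,T]$, $\operatorname{Re}\psi\le\varepsilon$ and $|\psi|\le CL^2$, with $C$ independent of $\varepsilon$.*

(ii) $E\{e^{zX_t+wV_t}\}=e^{\phi(t)+v\psi(t)}$.

(iii) *$|e^{\phi(t)}|\le C$ on $[0,T]$, and $|e^{\phi(t)}|\le Ce^{-c\bar\rho|\xi|}$ on $[T/2,T]$.*

PROOF. Let $R_\mu$ be the polynomial $R$ for $z=\mu$. For real $u_1,u_2$,

$$\operatorname{Re}R(u_1+iu_2)=R_\mu(u_1)-\tfrac12(\omega u_2+\rho\xi)^2-\tfrac12\bar\rho^2\xi^2.$$

So $\operatorname{Re}\psi$ is bounded above by the solution of $u'=R_\mu(u)$, $u(0)=0$. For small $|\mu|$, that solution is at most $\varepsilon$ on $[0,T]$. Moreover,

$$(|\psi|^2)'\le\big[\omega^2\operatorname{Re}\psi+2(\rho\omega\mu-k)\big]|\psi|^2+2|\psi||R(0)|\le C|\psi|^2+CL^4,$$

which proves (i).

By Itô's formula, $\exp(zX_s+\phi(t-s)+\psi(t-s)V_s)$ is a local martingale in $s$. It is dominated by $C\exp(\varepsilon(X_T^*+V_T^*))$, which is integrable by Lemma 4.3. This proves (ii).

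The first bound in (iii) follows from (i). For the second, use (ii) with $v=0$, then (4.2), the Cauchy–Schwarz inequality and Lemmas 4.3 and 4.4. □

The next lemma is the heart of the proof. It shows that the scheme is affine up to an error proportional to $\bar V^-$.

LEMMA 4.8. *Let $0<\gamma<\min(\nu,1)$. There is $\mu_0>0$ such that, for $|\mu|\le\mu_0$ and all $\xi,\zeta$,*

$$\big|E\{e^{z\bar X_T+w\bar V_T}\}-E\{e^{zX_T+wV_T}\}-h\hat q(z,w)\big|\le Ch^{1+\gamma}L^{24}e^{-c\bar\rho|\xi|}.$$

PROOF. Fix $\gamma'<\min(\nu,1)$ and $m>3$ such that $\gamma'(1-3/m)>\gamma$. Let $\varepsilon$ be small, to be chosen in Step 2, and take $\mu_0$ from Lemma 4.7. By that lemma and the differential equation,

$$|\psi^{(j)}|\le CL^{2j+2}\quad(j\le3),\qquad|\psi_1^{(j)}|+|\phi_1^{(j)}|\le CL^{2j+6}\quad(j\le2).$$

In particular, $|\hat q|\le CL^6e^{-c\bar\rho|\xi|}$. By (4.2) and Lemmas 4.3 and 4.4, both expectations in the statement are bounded in modulus by $Ce^{-c\bar\rho|\xi|}$. This proves the lemma when $hL^{12}>\varepsilon$. We assume from now on that $hL^{12}\le\varepsilon$.

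*Step* 1. Let $\psi^h\triangleq\psi+h\psi_1$ and $\phi^h\triangleq\phi+h\phi_1$. One checks that

$$\psi_1'=R'(\psi)\psi_1-\tfrac12\psi'',\qquad\phi_1'=a\psi_1-\tfrac a2\psi'.$$

These identities cancel the terms of order $h^2$ in Taylor's formula, so that

$$(4.3)\qquad|\psi^h(t+h)-\psi^h(t)-hR(\psi^h(t))|+|\phi^h(t+h)-\phi^h(t)-ha\psi^h(t)|\le Ch^3L^{12}.$$

Define

$$U_n\triangleq\exp\big(z\bar X_n+\phi^h(T-t_n)+\psi^h(T-t_n)\bar V_n\big).$$

Then $U_N=e^{z\bar X_T+w\bar V_T}$. For every complex $u$, (1.2) gives the exact formula

$$E\big\{e^{z(\bar X_{n+1}-\bar X_n)+u(\bar V_{n+1}-\bar V_n)}\big|\mathcal F_n\big\}=\exp\big(hau+hR(u)\bar V_n^+\big).$$

Take $u=\psi^h(t)$ with $t=T-t_{n+1}$. We obtain $E\{U_{n+1}|\mathcal F_n\}=U_ne^{d_n}$, where

$$
\begin{aligned}
d_n\triangleq{}&\big[\phi^h(t)-\phi^h(t+h)+ha\psi^h(t)\big]+\big[\psi^h(t)-\psi^h(t+h)+hR(\psi^h(t))\big]\bar V_n^+\\
&+\big[\psi^h(t+h)-\psi^h(t)\big]\bar V_n^-.
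\end{aligned}
$$

Note that $d_n$ is a function of $W$. By (4.3),

$$(4.4)\qquad|d_n|\le Ch^2L^{12}\big[h(1+\bar V_n^+)+\bar V_n^-/h\big].$$

*Step* 2. Since $hL^{12}\le\varepsilon$, we have $\operatorname{Re}\psi^h\le C\varepsilon$, $|\psi^h|\le C\varepsilon/h$ and $|h\phi_1|\le C$. Together with (4.4), this gives

$$|U_n|e^{|d_n|}\le|e^{\phi(T-t_n)}|\,\Theta_n,\qquad\Theta_n\triangleq C\exp\big(C\varepsilon(|\bar X_n|+\bar V_n^++\bar V_n^-/h)\big),$$

with $C$ independent of $\varepsilon$. By Lemmas 4.3 and 4.5, we can fix $\varepsilon$ so small that $\|\Theta_n\|_m\le C$ for all $n$ and $N$. Now (4.2) and the inequality $|e^d-1|\le|d|e^{|d|}$ yield

$$|E\{U_{n+1}-U_n\}|\le|e^{\phi(T-t_n)}|\,E\big\{\Theta_n\,e^{-\bar\rho^2\xi^2\bar\Lambda_n/2}\,|d_n|\big\}.$$

Either $t_n\le T/2$, and the variance still to come gives decay in $\xi$ by Lemma 4.7(iii), or $t_n>T/2$, and the variance already accumulated gives it by Lemma 4.4. In both cases,

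$$|e^{\phi(T-t_n)}|\,\big\|e^{-\bar\rho^2\xi^2\bar\Lambda_n/2}\big\|_m\le Ce^{-c\bar\rho|\xi|}.$$

Also $\|\bar V_n^+\|_m+\|\bar V_n^-/h\|_m\le C$. So (4.4) and Hölder's inequality imply

$$|E\{U_{n+1}-U_n\}|\le Ch^2L^{12}e^{-c\bar\rho|\xi|}\big[h+P(\bar V_n<0)^{1-3/m}\big].$$

*Step* 3. Recall that $\bar V_0\ge0$. Lemma 4.6, applied with $\gamma'$, gives $\sum_{n<N}P(\bar V_n<0)^{1-3/m}\le CN^{1-\gamma}$. Summing over $n$, we get

$$|E\{U_N\}-U_0|\le Ch^{1+\gamma}L^{12}e^{-c\bar\rho|\xi|}.$$

Finally, $U_0=e^{\phi(T)+v\psi(T)}e^{h[\phi_1(T)+v\psi_1(T)]}$. Expanding the last factor and using Lemma 4.7, we find

$$\big|U_0-E\{e^{zX_T+wV_T}\}-h\hat q(z,w)\big|\le Ch^2L^{12}e^{-c\bar\rho|\xi|}.$$

The lemma follows. □

4.5. *Proof of Theorem* 4.1. (i) Take $\mu=0$ in Lemma 4.8 and integrate against the Fourier transform of $f$.

(ii) Take $w=0$. Since $\bar\rho>0$, all three transforms in Lemma 4.8 decay exponentially in $\xi$, uniformly for $|\mu|\le\mu_0$. Hence $p$ and $\bar p$ exist and are continuous, and

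$$e^{\mu y}\bar p(y)=\frac1{2\pi}\int e^{-i\xi y}E\{e^{(\mu+i\xi)\bar X_T}\}\,d\xi.$$

The same formula holds for $p$ with $X_T$. The function $\hat q(\cdot,0)$ is holomorphic in the strip $|\mu|<\mu_0$, so by Cauchy's theorem the corresponding formula holds for $q$. Apply Lemma 4.8 with $\mu=\pm\mu_0/2$, choosing the sign of $y$. This gives both estimates.

(iii) For $\beta=-\frac12$, the sequence $e^{\bar X_n}$ is a martingale with mean one. Under the measure $e^{\bar X_T}dP$, the increments

$$\Delta W_n-\rho h\sqrt{\bar V_n^+},\qquad\Delta B_n-\bar\rho h\sqrt{\bar V_n^+}$$

are independent centered Gaussian variables with variance $h$. So, under this measure, $(\bar X,\bar V)$ is the scheme (1.2) with $(k,\beta)$ replaced by $(k-\rho\omega,\frac12)$. These parameters again satisfy (A2), with the same $\nu$.

Let $\bar p^*,p^*,q^*$ be the functions of part (ii) for the new parameters. Then $\bar p^*=e^y\bar p$. Letting $h\to0$ in (ii), we get first $p^*=e^yp$ and then $q^*=e^yq$. Adding the estimates for the two sets of parameters gives

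$$(1+e^y)\,|\bar p(y)-p(y)-hq(y)|\le Ch^{1+\gamma}e^{-c|y|},\qquad(1+e^y)|q(y)|\le Ce^{-c|y|}.$$

Integration against $g$ completes the proof. □
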